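\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mac}{\mathcal{M}_0^{ac}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Hp}{\textbf{(H)}}

\title{Plans with free marginals and well-posedness of transport equations with source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Piccoli and Rossi on transport equations whose vector field and source are Lipschitz functions of the measure for the generalized Wasserstein distance $W^{a,b}_p$. Existence, uniqueness and continuous dependence all follow from one estimate, obtained by applying Duhamel's formula to transference plans. The proof covers every $p\geq1$. It uses no time discretization and no duality, and it needs neither the triangle inequality nor completeness for $W^{a,b}_p$.\\

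\noindent We also show that the original stability estimate needs two corrections. A factor $b$ is missing, and for $p>1$ the stability constant can grow like $1+ct^{1/p}$ at small times. The estimate proved here accounts for both.
\end{abstract}

\vspace{.5cm}

Transport equations in which the velocity depends on the unknown measure are a common model for crowds and populations. When individuals can enter the system, the total mass changes, and the Wasserstein distance $W_p$ can no longer compare different states. Piccoli and Rossi \cite{PR} overcame this with a distance $W^{a,b}_p$ in which mass may be discarded as well as moved. Their main theorem is the well-posedness of
\begin{equation}\label{e-cauchy}
\begin{cases}
\partial_t\mu_t+\nabla\cdot(v[\mu_t]\,\mu_t)=h[\mu_t],\\
\mu_{|_{t=0}}=\mu_0.
\end{cases}
\end{equation}

Their proof first shows that $W^{a,b}_p$ is a complete metric, using minimizers and tightness. It then compares Euler schemes on successive dyadic grids, and ends with a separate argument for uniqueness. The same scheme treats signed measures when $p=1$ \cite{PRT}. The shortest route we know in the literature is also restricted to $p=1$. There, a duality theorem identifies $W^{a,b}_1$ with the flat metric \cite{PR2,CT}, and one combines a representation formula with a fixed point in that complete metric, as in \cite{CCC,DGMS}. See \cite{CLM} for the case $h\equiv0$. For $p>1$, the distance $W^{a,b}_p$ is not Lipschitz equivalent to the flat metric, so this route is not available.

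We keep the representation formula and the Picard iteration from these works, but we estimate $W^{a,b}_p$ directly from its definition. We take a plan between the initial data and a plan between the sources at each time, and insert them in Duhamel's formula on $\R^d\times\R^d$. The result is a plan between the solutions, and Minkowski's inequality bounds its cost. Moving a plan along two flows is a classical idea, see \cite{Dob,FP} and the flow estimates in \cite{PR}. What we add is the treatment of the source: its discarded mass is summed in $L^1$ in time, and its transport cost in $L^p$.

Let $\M$ be the set of finite positive Borel measures on $\R^d$, and $\Mac$ the subset of absolutely continuous ones with bounded support. We write $|\mu|$ for the total variation norm. We fix $a,b>0$ and $p\geq1$, and abbreviate $W:=W^{a,b}_p$. The hypotheses are those of \cite{PR}.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
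\begin{center}\Hp\end{center}
There are constants $L,M,N,P,Q,R$ such that, for all $\mu,\nu\in\M$ and $x,y\in\R^d$:
\begin{itemize}
\item the vector field $v[\mu]$ is of class $C^1$, and
\[
|v[\mu](x)-v[\mu](y)|\leq L|x-y|,\qquad |v[\mu](x)|\leq M,\qquad \|v[\mu]-v[\nu]\|_{C^0}\leq N\,W(\mu,\nu);
\]
\item the source $h[\mu]$ belongs to $\Mac$, and
\[
|h[\mu]|\leq P,\qquad \mathrm{supp}\,h[\mu]\subseteq B_R(0),\qquad W(h[\mu],h[\nu])\leq Q\,W(\mu,\nu).
\]
\end{itemize}
\end{minipage}}
\medskip

As in \cite{PR}, we work on the time interval $[0,1]$ and set $m:=(|\mu_0|+P)^{1/p}$. Under \Hp, we prove that \eqref{e-cauchy} has a unique solution for each $\mu_0\in\Mac$, that it stays in $\Mac$, and that it is a Lipschitz function of $\mu_0$.

\begin{remark}
Existence and uniqueness are obtained exactly as stated in \cite{PR}, for all $a,b,p$. The stability estimate printed in the arXiv text of \cite{PR} is
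\begin{equation}\label{e-printed}
W(\mu_t,\nu_t)\leq e^{t\left(\frac{p+1}{p}L+2mN+Q+1\right)}\,W(\mu_0,\nu_0).
\end{equation}
It is false in this generality, as two examples below show. We prove it, with a smaller exponent, when $b\leq2$ and either $p=1$ or $Q=0$. For all values of the parameters we prove the corrected estimate \eqref{e-stab}.
\end{remark}

The article has two sections. Section \ref{s-gw} rewrites $W$ in terms of plans and proves the estimate on which everything rests. Section \ref{s-eq} iterates that estimate to obtain existence, then stability and uniqueness, and closes with the two examples.

\section{The generalized Wasserstein distance in terms of plans}\label{s-gw}

In this section we prove all the properties of $W$ that we need. Weak convergence $\mu_n\weak\mu$ is tested against bounded continuous functions. We recall two textbook facts \cite[Thms.~11.3.3 and 11.7.2]{Dud}. First, it is enough to test against bounded Lipschitz functions. Second, if probability measures on $\R^d$ converge weakly, then they and their limit are the laws of random variables with $\xi_n\to\xi$ almost surely (Skorokhod's theorem).

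\subsection{Notation and plans with free marginals}

The definition in \cite{PR} is
\[
W(\mu,\nu)=\inf\big\{a|\mu-\tilde\mu|+a|\nu-\tilde\nu|+b\,W_p(\tilde\mu,\tilde\nu)\big\},
\]
where $\tilde\mu,\tilde\nu\in\M$ have equal masses and finite $p$-moments. Here $W_p(\tilde\mu,\tilde\nu)^p$ is the infimum of $\int|x-y|^p\,d\gamma$ over positive measures $\gamma$ with marginals $\tilde\mu,\tilde\nu$.

We call \textbf{plan} any finite positive Borel measure $\gamma$ on $\R^d\times\R^d$, and denote its marginals by $\gamma^1,\gamma^2$. Its costs are
\[
\cA(\gamma;\mu,\nu):=a|\mu-\gamma^1|+a|\nu-\gamma^2|,\qquad
\cB(\gamma):=b\Big(\int|x-y|^p\,d\gamma\Big)^{1/p},\qquad \cC:=\cA+\cB.
\]
Merging the two infima gives
\begin{equation}\label{e-plans}
W(\mu,\nu)=\inf_\gamma\,\cC(\gamma;\mu,\nu).
\end{equation}
The moment condition can be dropped, because restricting $\gamma$ to a large ball does not increase $\cB$ and changes $\cA$ arbitrarily little. The zero plan gives $W(\mu,\nu)\leq a(|\mu|+|\nu|)$.

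The next reduction comes from \cite{PR}, and we include its proof.

\begin{lemma}\label{l-sub}
The infimum in \eqref{e-plans} is unchanged if we require $\gamma^1\leq\mu$ and $\gamma^2\leq\nu$.
\end{lemma}

\begin{proof}
Let $\theta\leq1$ be the density of $\min\{\mu,\gamma^1\}$ with respect to $\gamma^1$, and replace $\gamma$ by $\bar\gamma:=\theta(x)\gamma$. Then $|\mu-\gamma^1|$ decreases by exactly $|\gamma-\bar\gamma|$, the term $|\nu-\gamma^2|$ increases by at most the same amount, and $\cB$ does not increase. Now do the same in the variable $y$.
\end{proof}

\subsection{Relation with weak convergence}

Versions of the following two facts appear in \cite{PR2} and \cite{PR}, respectively.

\begin{lemma}\label{l-weak}
For every bounded Lipschitz function $\varphi$,
\begin{equation}\label{e-test}
\Big|\int\varphi\,d(\mu-\nu)\Big|\leq\max\Big\{\frac{\|\varphi\|_\infty}{a},\frac{|\mu|^{1-1/p}\,\mathrm{Lip}(\varphi)}{b}\Big\}\,W(\mu,\nu).
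\end{equation}
Moreover, $W(\mu_n,\mu)\to0$ if and only if $\mu_n\weak\mu$.
\end{lemma}

\begin{proof}
For any plan $\gamma$, the left side of \eqref{e-test} is at most $\|\varphi\|_\infty\,\cA(\gamma;\mu,\nu)/a+\mathrm{Lip}(\varphi)\int|x-y|\,d\gamma$. By Lemma \ref{l-sub} we may take $|\gamma|\leq|\mu|$, and H\"older's inequality gives \eqref{e-test}. Hence $W(\mu_n,\mu)\to0$ implies $\mu_n\weak\mu$.

Conversely, let $\mu_n\weak\mu$, so that $|\mu_n|\to|\mu|$. If $\mu=0$, use the zero plan. Otherwise, take random variables $\xi_n\to\xi$ with laws $\mu_n/|\mu_n|$ and $\mu/|\mu|$. Let $\gamma_n$ be $|\mu|$ times the law of $(\xi_n,\xi)$, restricted to $\{|x-y|\leq1\}$. Then
\[
\cA(\gamma_n;\mu_n,\mu)\leq a\big||\mu_n|-|\mu|\big|+2a|\mu|\,\mathbb{P}(|\xi_n-\xi|>1)\to0,
\]
and $\cB(\gamma_n)\to0$ by dominated convergence.
\end{proof}

We call \textbf{curve} a weakly continuous map $[0,1]\to\M$. By Lemma \ref{l-weak}, this is the same as continuity for $W$. Along a curve $\rho$, hypotheses \Hp\ make $v[\rho_t]$ continuous in the $C^0$ norm and $h[\rho_t]$ weakly continuous.

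\subsection{Estimate of the distance under Duhamel's formula}

Fix a curve $\rho$ and consider the linear equation
\begin{equation}\label{e-lin}
\partial_t\mu_t+\nabla\cdot(v[\rho_t]\,\mu_t)=h[\rho_t].
\end{equation}
A \textbf{solution} is a curve $\mu$ that satisfies \eqref{e-lin} in distributions on $(0,1)\times\R^d$. By cutting off in time and mollifying the test function, this is equivalent to
\begin{equation}\label{e-weak}
\int f(t,\cdot)\,d\mu_t=\int f(0,\cdot)\,d\mu_0+\int_0^t\Big(\int\big(\partial_rf+v[\rho_r]\cdot\nabla f\big)\,d\mu_r+\int f\,dh[\rho_r]\Big)dr
\end{equation}
for all $t\in[0,1]$ and $f\in C^1_c([0,1]\times\R^d)$. A solution of \eqref{e-cauchy} is a curve $\mu$ starting at $\mu_0$ that solves \eqref{e-lin} with $\rho=\mu$.

Let $X_{s,t}$ be the flow of the field $v[\rho_r]$ from time $s$ to time $t$. It is a bi-Lipschitz $C^1$ diffeomorphism. Its Jacobian solves the variational equation, so it is continuous in $(s,x)$ by dominated convergence. The group law then gives $\partial_sX_{s,t}=-\nabla X_{s,t}\,v[\rho_s]$. Denoting push-forward by $\#$, define
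\begin{equation}\label{e-duhamel}
S(\mu_0,\rho)_t:=X_{0,t}\#\mu_0+\int_0^tX_{s,t}\#h[\rho_s]\,ds.
\end{equation}
The following lemma is the classical method of characteristics.

\begin{lemma}\label{l-lin}
Let $\mu_0\in\Mac$. Then $S(\mu_0,\rho)$ is the only solution of \eqref{e-lin} starting at $\mu_0$. Its values lie in $\Mac$, have mass at most $m^p$, and are supported in a ball independent of $\rho$ and $t$.
\end{lemma}

\begin{proof}
Formula \eqref{e-duhamel} defines a curve, by dominated convergence. The chain rule gives
\[
f(t,X_{s,t}(x))=f(s,x)+\int_s^t\big(\partial_rf+v[\rho_r]\cdot\nabla f\big)(r,X_{s,r}(x))\,dr.
\]
Integrate this against $\mu_0$ with $s=0$, and against $dh[\rho_s](x)\,ds$ for $s\in[0,t]$. Adding the results and using Fubini's theorem, we get \eqref{e-weak}.

Conversely, let $\mu$ be a solution and $\varphi\in C^1_c(\R^d)$. The function $f(s,x):=\varphi(X_{s,t}(x))$ belongs to $C^1_c([0,1]\times\R^d)$ and satisfies $\partial_sf+v[\rho_s]\cdot\nabla f=0$. For this $f$, identity \eqref{e-weak} says that $\mu_t$ and $S(\mu_0,\rho)_t$ agree on $\varphi$.

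The last assertions follow from \eqref{e-duhamel}, since $X_{s,t}$ preserves mass and Lebesgue null sets and moves points by at most $M$.
\end{proof}

We now come to the main estimate. Set
\[
K:=bmN+2^{1-1/p}Q.
\]

\begin{proposition}\label{p-key}
Let $\mu_0,\nu_0\in\Mac$, let $\rho,\sigma$ be curves, and put $\mu:=S(\mu_0,\rho)$, $\nu:=S(\nu_0,\sigma)$. Suppose that $W(\rho_s,\sigma_s)\leq e^{Ls}g(s)$ on $[0,1]$ for a continuous function $g$. Then, for $t\in[0,1]$,
\begin{align}
e^{-Lt}\,W(\mu_t,\nu_t)&\leq W(\mu_0,\nu_0)+bmN\|g\|_{L^1(0,t)}+2^{1-1/p}Q\|g\|_{L^p(0,t)}\label{e-key1}\\
&\leq W(\mu_0,\nu_0)+K\|g\|_{L^p(0,t)}.\label{e-key2}
\end{align}
\end{proposition}

\begin{proof}
Fix $\eps>0$. We first \textbf{choose plans for the data}. By Lemma \ref{l-sub}, there are a plan $\eta$ and, for each $s$, a plan $\gamma_s$ with
\begin{align}
|\eta|&\leq|\mu_0|,&\cC(\eta;\mu_0,\nu_0)&\leq W(\mu_0,\nu_0)+\eps,\nonumber\\
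|\gamma_s|&\leq P,&\cC(\gamma_s;h[\rho_s],h[\sigma_s])&\leq Qe^{Ls}g(s)+\eps.\label{e-choice}
\end{align}
We can make $\gamma_s$ measurable in $s$ as follows. The pairs $(h[\rho_s],h[\sigma_s])$ form a subset of the separable space $L^1\times L^1$, on which $\cC(\pi;\cdot)$ and $W$ are $a$-Lipschitz. This subset is covered by the open sets $\{\cC(\pi;\cdot)<W+\eps\}$ with $|\pi|\leq P$, so countably many plans $\pi_1,\pi_2,\dots$ suffice. Let $\gamma_s$ be the first of them that satisfies \eqref{e-choice}. For each $\pi_i$, condition \eqref{e-choice} defines a closed set of times, because total variation is weakly lower semicontinuous. Hence $\gamma_s$ is constant on each of countably many Borel sets, and the functions
\[
\alpha(s):=e^{-Ls}\cA(\gamma_s;h[\rho_s],h[\sigma_s]),\qquad\beta(s):=e^{-Ls}\cB(\gamma_s)
\]
are Borel. They satisfy $\alpha+\beta\leq Qg+\eps$.

We now \textbf{apply Duhamel's formula to these plans}. Let $X,Y$ be the flows associated with $\rho,\sigma$, and set
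\[
\Gamma:=(X_{0,t}\times Y_{0,t})\#\eta+\int_0^t(X_{s,t}\times Y_{s,t})\#\gamma_s\,ds.
\]
Then $\mu_t-\Gamma^1=X_{0,t}\#(\mu_0-\eta^1)+\int_0^tX_{s,t}\#(h[\rho_s]-\gamma_s^1)\,ds$, and likewise for $\nu_t-\Gamma^2$. Push-forward does not increase total variation. Writing $\|\cdot\|_q$ for the norm of $L^q(0,t)$, we get
\begin{equation}\label{e-A}
e^{-Lt}\cA(\Gamma;\mu_t,\nu_t)\leq\cA(\eta;\mu_0,\nu_0)+\|\alpha\|_1.
\end{equation}
Next, $\|v[\rho_r]-v[\sigma_r]\|_{C^0}\leq Ne^{Lr}g(r)$, so Gronwall's lemma gives, for $s\leq t$,
\[
e^{-Lt}|X_{s,t}(x)-Y_{s,t}(y)|\leq e^{-Ls}|x-y|+N\|g\|_1.
\]
Take the $L^p$ norm in $(s,x,y)$ with respect to $\delta_0\otimes\eta+ds\otimes\gamma_s$ on $[0,t]\times\R^{2d}$. This measure has mass at most $m^p$, so Minkowski's inequality gives
\begin{equation}\label{e-B}
e^{-Lt}\cB(\Gamma)\leq\cB(\eta)+\|\beta\|_p+bmN\|g\|_1.
\end{equation}

Finally, we \textbf{add the two costs}. Since $t\leq1$, we have $\|\cdot\|_1\leq\|\cdot\|_p$, and therefore
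\[
\|\alpha\|_1+\|\beta\|_p\leq2^{1-1/p}\big(\|\alpha\|_p^p+\|\beta\|_p^p\big)^{1/p}\leq2^{1-1/p}\|\alpha+\beta\|_p\leq2^{1-1/p}\big(Q\|g\|_p+\eps\big).
\]
Summing \eqref{e-A} and \eqref{e-B} and letting $\eps\to0$ proves \eqref{e-key1}, which implies \eqref{e-key2}.
\end{proof}

\section{Well-posedness of the Cauchy problem \eqref{e-cauchy}}\label{s-eq}

By Lemma \ref{l-lin}, the solutions of \eqref{e-cauchy} are exactly the curves with $\mu=S(\mu_0,\mu)$. Existence and stability both come from iterating \eqref{e-key2}, as in the usual Picard argument for stochastic differential equations. The iteration produces the functions
\begin{equation}\label{e-gn}
g_0:=1,\qquad g_{n+1}(t):=K\|g_n\|_{L^p(0,t)},\qquad\text{that is,}\qquad g_n(t)=\frac{(Kt^{1/p})^n}{(n!)^{1/p}}.
\end{equation}
The series $\sum_ng_n$ converges uniformly on $[0,1]$, by the ratio test.

\subsection{Construction of a solution by iteration}

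\begin{proposition}\label{p-exist}
For each $\mu_0\in\Mac$, problem \eqref{e-cauchy} has a solution.
\end{proposition}

\begin{proof}
Put $\mu^0_t:=\mu_0$ and $\mu^{n+1}:=S(\mu_0,\mu^n)$. All the measures $\mu^n_t$ have mass at most $m^p$ and are supported in one compact ball. In particular $W(\mu^0_t,\mu^1_t)\leq2am^p$, and by induction \eqref{e-key2} gives
\[
W(\mu^n_t,\mu^{n+1}_t)\leq2am^p\,e^{Lt}g_n(t).
\]
By \eqref{e-test}, the integrals $\int\varphi\,d\mu^n_t$ converge uniformly in $t$ for every bounded Lipschitz $\varphi$. By uniform approximation on the ball, the same holds for every continuous $\varphi$. The Riesz representation theorem then gives a curve $\mu$, starting at $\mu_0$, with $\mu^n_t\weak\mu_t$ for all $t$.

By Lemma \ref{l-weak} and \Hp, we have $v[\mu^n_t]\to v[\mu_t]$ in $C^0$ and $h[\mu^n_t]\weak h[\mu_t]$ for each $t$. The curve $\mu^{n+1}$ satisfies \eqref{e-weak} with $\rho=\mu^n$. By dominated convergence in time, $\mu$ satisfies it with $\rho=\mu$.
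\end{proof}

\subsection{Uniqueness and dependence on the initial datum}

\begin{theorem}\label{t-main}
Assume \Hp. For each $\mu_0\in\Mac$, problem \eqref{e-cauchy} has exactly one solution on $[0,1]$, and this solution takes values in $\Mac$. If $\mu,\nu$ are the solutions with data $\mu_0,\nu_0\in\Mac$, then
\begin{equation}\label{e-stab}
W(\mu_t,\nu_t)\leq e^{Lt}\sum_{n=0}^\infty\frac{(Kt^{1/p})^n}{(n!)^{1/p}}\;W(\mu_0,\nu_0),
\end{equation}
where $K=bmN+2^{1-1/p}Q$ and $m=(|\mu_0|+P)^{1/p}$. If $p=1$ or $Q=0$, then
\begin{equation}\label{e-exp}
W(\mu_t,\nu_t)\leq e^{t(L+bmN+Q)}\,W(\mu_0,\nu_0).
\end{equation}
\end{theorem}

\begin{proof}
Existence is Proposition \ref{p-exist}. Let $\mu,\nu$ be any solutions with data $\mu_0,\nu_0$. By Lemma \ref{l-lin}, they take values in $\Mac$ and satisfy $\mu=S(\mu_0,\mu)$ and $\nu=S(\nu_0,\nu)$. With $c:=a(|\mu_0|+|\nu_0|+2P)$, we claim that for all $n\geq0$ and $t\in[0,1]$,
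\[
e^{-Lt}\,W(\mu_t,\nu_t)\leq W(\mu_0,\nu_0)\sum_{j<n}g_j(t)+c\,g_n(t).
\]
For $n=0$ this follows from the zero plan. To pass from $n$ to $n+1$, apply \eqref{e-key2} with $g$ equal to the right side, and use Minkowski's inequality and \eqref{e-gn}. Letting $n\to\infty$ gives \eqref{e-stab}. If $\mu_0=\nu_0$, then $W(\mu_t,\nu_t)=0$, and so $\mu_t=\nu_t$ by \eqref{e-test}.

For $p=1$, estimate \eqref{e-stab} is \eqref{e-exp}. For $Q=0$, run the same induction with \eqref{e-key1} and with $(bmNt)^n/n!$ in place of $g_n$.
\end{proof}

\begin{remark}
By H\"older's inequality with weights $2^{-n}$, the series in \eqref{e-stab} is at most $2^{1-1/p}\exp(2^{p-1}K^pt/p)$. So the stability bound is exponential for every $p$, up to a factor smaller than $2$. Since $\mu_1\in\Mac$, the theorem can also be applied on consecutive unit intervals, with $m^p$ increased by $P$ at each step. This gives a unique solution for all $t\geq0$.
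\end{remark}

\subsection{Comparison with the original estimate}

When $b\leq2$, estimate \eqref{e-exp} implies \eqref{e-printed}. We now show that neither difference between Theorem \ref{t-main} and \eqref{e-printed} can be removed. These examples play no part in the proof above. In both, $d=1$ and $U_I$ denotes the uniform probability measure on an interval $I$.

\medskip
\textbf{The power $t^{1/p}$ is necessary.} Let $a=b=1$, $v\equiv0$ and $\tau\in(0,1]$. With $\varphi(x):=\min\{1,\max\{-x,0\}\}$, define
\[
\theta(\mu):=\min\Big\{\int\varphi\,d\mu,\ \max\{3-|\mu|,0\}\Big\},\qquad h[\mu]:=U_{[\theta(\mu),\,\theta(\mu)+\tau/2]}.
\]
We have $|\theta(\mu)-\theta(\nu)|\leq3W(\mu,\nu)$. Indeed, both values vanish if both masses are at least $3$. Otherwise, say $|\mu|<3$, and apply \eqref{e-test} to $\varphi$ and to the constant $1$. Using the translation plan between $h[\mu]$ and $h[\nu]$, we see that \Hp\ holds with $L=M=N=0$, $P=1$, $Q=3$ and $R=4$, whatever $\tau$ is.

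The data $\mu_0=0$ and $\nu_0=\tau U_{[-2,-1]}$ satisfy $W(\mu_0,\nu_0)=\tau$. The solutions are
\[
\mu_t=t\,U_{[0,\tau/2]},\qquad\nu_t=\nu_0+t\,U_{[\tau,3\tau/2]},
\]
and their supports are at distance at least $\tau/2$. At time $t=\tau$, a plan as in Lemma \ref{l-sub} has mass $r\in[0,\tau]$ and cost at least $3\tau-2r+r^{1/p}\tau/2$. This is concave in $r$, so checking the two endpoints gives
\[
W(\mu_\tau,\nu_\tau)\geq\big(1+\tfrac12\tau^{1/p}\big)\,W(\mu_0,\nu_0).
\]
For $p>1$ and small $\tau$, this contradicts \eqref{e-printed}. It also contradicts any bound $e^{Ct}$ in which $C$ depends only on $p$, the constants in \Hp\ and a bound on the masses.

The discrepancy comes from the inequality $W(s\mu,s\nu)\leq s\,W(\mu,\nu)$, which \cite{PR} applies to the source for small $s$, both in the convergence of the scheme and in the proof of uniqueness. In general that inequality holds only with $s^{1/p}$ in place of the factor $s$. This is why the source enters Proposition \ref{p-key} through an $L^p$ norm in time.

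\medskip
\textbf{The factor $b$ is necessary.} Let $p=1$, $a=b=200$ and $h\equiv0$, and let $v[\mu]$ be the constant field $6\min\{|\mu|,1\}$. Then \Hp\ holds with $L=P=Q=0$ and $N=0.03$. The data $\mu_0=\frac12U_{[0,1]}$ and $\nu_0=U_{[0,1]}$ are at distance $100$. At time $1$ the solutions are $\frac12U_{[3,4]}$ and $U_{[6,7]}$. A plan of mass $r$ as in Lemma \ref{l-sub} costs at least $200(\frac32-2r)+400r=300$. The distance has therefore tripled, whereas \eqref{e-printed} allows only the factor $e^{1.03}<3$.

\end{document}
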